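\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\newenvironment{rem}{\begin{re}\rm}{\end{re}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\D{{\mathcal D}}

\begin{document}

\title{On separation of variables for integrable systems\\ of Chaplygin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all natural systems on a surface with a quartic integral whose highest part is the square of a quadratic integral of the geodesic flow, as it is for the generalized Chaplygin system. Each of them either separates in point coordinates, or is dual to a superintegrable geodesic flow and reduces to Abel-Jacobi quadratures for four points of an algebraic curve. We give a condition under which two points of a genus two curve suffice, and construct two families of integrable systems satisfying it.
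\end{abstract}

\section{Introduction}

We study the Hamilton-Jacobi equation for natural Hamiltonians $H_1=T+V$ on a surface with an additional integral
\begin{equation}\label{type}
H_2=\tfrac14\,Q^2+\mbox{terms of lower order in momenta},
\end{equation}
where $Q$ is a quadratic integral of the geodesic flow, not proportional to $T$. We call them systems of \textit{Chaplygin type}. The generalized Chaplygin system on the sphere and the Kowalevski top with zero area constant are examples. Our aim is to separate variables for the whole class by one construction, with no ansatz for the potential.

For the generalized Chaplygin system Tsiganov \cite{ts10} obtained two sets of variables of separation, on two curves of genus two, by solving an ansatz for a second Poisson bivector. Other variables for this system and its relatives were found in \cite{kt89,ts02,ry10,tk11}, see \cite{rn26} for a recent account. Large families of systems with a quartic integral are known \cite{ye06,ye08,ye12,va13}, but we know of no separation theorem for the class (\ref{type}). We prove the following.
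\begin{itemize}
\item Apart from those separable in point coordinates, systems of Chaplygin type correspond to Lorentzian metrics with independent quadratic and quartic integrals (Propositions \ref{p1} and \ref{p2}).
\item Each of these systems has four pairs of separated variables on one algebraic curve (Proposition \ref{p3}).
\item If the Poisson algebra of the dual integrals closes polynomially and the curve is given by a quintic, there are two canonical pairs and a real bi-Hamiltonian structure (Proposition \ref{p4}).
\end{itemize}

The closest idea is due to Marikhin and Sokolov \cite{ms05}. For a particular pair of commuting \textit{quadratic} Hamiltonians they wrote the momenta as sums over three roots of an auxiliary polynomial, which commutes with a metric of constant curvature, and obtained the action as a sum of three Abelian integrals. Here a mechanism of this kind is shown to work for every system (\ref{type}), with the auxiliary metric determined by $H_2$.

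Section 2 introduces the dual system, and Section 3 the variables of separation. In Section 4 we return to the Chaplygin system, relate the two curves of \cite{ts10}, and construct further integrable systems.

\section{The dual superintegrable system}

All the data are real analytic, the metric is Riemannian, and we work locally on the surface. We take $H_2$ even in momenta, since its even and odd parts commute with $H_1$ separately. Any integral with highest part $\alpha Q^2+\beta QT+\gamma T^2$, $\alpha\ne0$, is brought to the form (\ref{type}) by adding a multiple of $T$ to $Q$, subtracting a multiple of $H_1^2$ and rescaling.

Near a point where $Q$ and $T$ are not proportional there are Liouville coordinates $u,v$ \cite{bf04}, in which
\[
T=\frac{p_u^2+p_v^2}{\lambda_1(u)+\lambda_2(v)},\qquad Q=p_u^2-\lambda_1T=\lambda_2T-p_v^2,\qquad \lambda_1+\lambda_2>0 .
\]
We use $\Omega=dp_u\wedge du+dp_v\wedge dv$ and $\{u,p_u\}=\{v,p_v\}=1$.

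\subsection{Two readings of the involution conditions}

Substituting $T=H_1-V$ and $p_v^2=(\lambda_1+\lambda_2)(H_1-V)-p_u^2$ into (\ref{type}), we get
\[
H_2=\tfrac14(p_u^2-\lambda_1H_1)^2+k_1p_u^2+k_2p_up_v+k_3H_1+k_4,\qquad k_j=k_j(u,v).
\]
Put $U_1=2k_1$, $U_2=(\lambda_1+\lambda_2)V-U_1$ and $B=k_2/2$. Completing the square gives
\begin{equation}\label{nf}
\begin{aligned}
H_1&=\frac{p_u^2+p_v^2+U_1+U_2}{\lambda_1+\lambda_2},\qquad M=p_u^2+U_1-\lambda_1H_1,\\
H_2&=\tfrac14M^2+2B(p_up_v-B)+\lambda_0H_1-U_0
\end{aligned}
\end{equation}
with certain functions $\lambda_0(u,v)$ and $U_0(u,v)$.

Take a second copy of the cotangent bundle, with momenta $a,b$ conjugate to $u,v$. The \textit{dual system} is the flow
\begin{equation}\label{dual}
\dot u=b,\quad \dot v=a,\quad \dot a=B_u,\quad \dot b=B_v\qquad\mbox{on}\quad \D=\{ab=B(u,v)\}.
\end{equation}
Where $B\neq0$, it is a reparametrized geodesic flow of the Lorentzian Hamiltonian $ab/B$. From the coefficients of (\ref{nf}) we form
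\begin{equation}\label{II}
I_1=\lambda_1a^2+\lambda_2b^2+\lambda_0,\qquad I_0=a^4+b^4+U_1a^2+U_2b^2+U_0 .
\end{equation}

Fix a constant $E$, put $W_j=U_j-E\lambda_j$, and denote
\begin{align*}
C_1&=W_{1,v}+4B_u,& C_3&=W_{0,v}+2B_uW_1+BW_{1,u},\\
C_2&=W_{2,u}+4B_v,& C_4&=W_{0,u}+2B_vW_2+BW_{2,v}.
\end{align*}
On the level $H_1=E$ we have $M=p_u^2+W_1=-p_v^2-W_2$. Up to a change of time, the motion on this level is generated by $p_u^2+p_v^2+W$, where $W=W_1+W_2$. Along it
\begin{align*}
\dot M&=2(p_vW_{1,v}-p_uW_{2,u}),\\
(Bp_up_v)^{\displaystyle\cdot}&=2p_vB_u(M-W_1)-2p_uB_v(M+W_2)-B(p_vW_u+p_uW_v),
\end{align*}
and therefore
\begin{equation}\label{dH}
\dot H_2=M(p_vC_1-p_uC_2)-2p_u(C_4+BC_1)-2p_v(C_3+BC_2).
\end{equation}
On the other hand, along the dual flow (\ref{dual})
\begin{equation}\label{dI}
(I_0-EI_1)^{\displaystyle\cdot}=a^3C_1+b^3C_2+aC_3+bC_4 .
\end{equation}
The functions $p_u,p_v,Mp_u,Mp_v$ are linearly independent on the circle $p_u^2+p_v^2=-W>0$, and the $C_j$ are affine in $E$. So $\{H_1,H_2\}=0$ if and only if $C_1=\dots=C_4=0$ for all $E$.

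If $B\equiv0$, then $C_1=C_2=0$ gives $U_1=U_1(u)$ and $U_2=U_2(v)$, and the system separates in $u,v$. Otherwise we pass to a connected domain where $B\ne0$. There $a^3,b^3,a,b$ are linearly independent on each hyperbola $ab=B$, and comparison of (\ref{dH}) with (\ref{dI}) proves

\begin{prop}\label{p1}
Every system of Chaplygin type has the form (\ref{nf}). If $B\ne0$, the functions (\ref{nf}) are in involution if and only if $I_0$ and $I_1$ are integrals of the dual system.
\end{prop}

\begin{rem}
The equations $C_1=C_2=0$ mean that $W_1=\Phi_{uu}$, $W_2=\Phi_{vv}$ and $4B=-\Phi_{uv}$ for some function $\Phi$. The compatibility condition of $C_3=C_4=0$ is the known nonlinear equation for quartic integrals \cite{ha83,ye06}. What we add is its second reading (\ref{dI}).
\end{rem}

\begin{rem}
After arbitrary reparametrizations of $u$ and $v$ the dual integrals become
\begin{equation}\label{IIg}
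I_1=\lambda_1a^2+\lambda_2b^2+\lambda_0,\qquad I_0=\mu_1^2a^4+\mu_2^2b^4+U_1a^2+U_2b^2+U_0,
\end{equation}
with $\mu_1(u),\mu_2(v)>0$ and new coefficients. The coordinates $\int du/\sqrt{\mu_1}$, $\int dv/\sqrt{\mu_2}$ restore (\ref{II}), so that (\ref{nf}) reads
\begin{equation}\label{nfg}
\begin{aligned}
H_1&=\frac{\mu_1p_u^2+\mu_2p_v^2+U_1/\mu_1+U_2/\mu_2}{\lambda_1/\mu_1+\lambda_2/\mu_2},\qquad
M=\mu_1p_u^2+\frac{U_1-\lambda_1H_1}{\mu_1},\\
H_2&=\tfrac14M^2+2\mu_1\mu_2B(p_up_v-B)+\lambda_0H_1-U_0 .
\end{aligned}
\end{equation}
We keep $\mu_1=\mu_2=1$ until Section 4.
\end{rem}

\begin{rem}\label{irr}
If $B\ne0$ and $\lambda_1\ne\lambda_2$ at some point, then $H_2$ is not a polynomial in $H_1$ and an even quadratic integral. Indeed, put $A_1=p_u^2-p_v^2$ and $A_2=2p_up_v$. On the circle $H_1=E$ over this point
\[16H_2=A_1^2+2(W_1-W_2)A_1+16BA_2+{\rm const},\]
while a quadratic integral equals $\alpha A_1+\beta A_2+\gamma$. The absence of $A_1A_2$ forces $\alpha\beta=0$. But for generic $E$ both linear terms are present.
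\end{rem}

\subsection{The algebra of the dual integrals}

Let $R$ be the restriction of $\{I_1,I_0\}$ to $\D$. It is an odd polynomial in $a,b$ of degree at most five, and
\begin{equation}\label{area}
dI_0\wedge dI_1=R\,(da\wedge du+db\wedge dv)\qquad\mbox{on }\D .
\end{equation}
Indeed, both $2$-forms annihilate the vector field (\ref{dual}), so they descend to the two-dimensional local space of orbits. There (\ref{area}) is the usual expression for the reduced Poisson bracket. In particular, $R$ is an integral of the dual system, and it does not depend on how $I_0$ and $I_1$ are extended off $\D$.

Suppose that $R\equiv0$. The coefficients of $a^5$ and $b^5$ in $R$ are $4\lambda_1'$ and $4\lambda_2'$, so $\lambda_1$ and $\lambda_2$ are constant. The equations $C_j=0$ then give $\lambda_{0,u}=-2\lambda_2B_v$, $\lambda_{0,v}=-2\lambda_1B_u$ and
\[
\tfrac12R=w_{1,u}\,a^3-w_{1,v}\,b^3+\frac{w_{2,v}\,a-w_{2,u}\,b}{B},
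\]
where $w_1=\lambda_2U_2-\lambda_1U_1$ and $w_2=B^2(\lambda_1U_2-\lambda_2U_1)$. Hence $w_1$ and $w_2$ are constant, and there are two cases.
\begin{itemize}
\item If $\lambda_1=\lambda_2$, then $U_1-U_2$ is constant and $C_1=C_2=0$ gives $V_{uu}=V_{vv}$. The system separates in the Cartesian coordinates $u\pm v$.
\item If $\lambda_1\ne\lambda_2$, then $U_j=\alpha_j+\beta_jB^{-2}$, $j=1,2$, with constant $\alpha_j,\beta_j$. The equations $C_1=C_2=0$ become $\beta_1B_v=2B^3B_u$ and $\beta_2B_u=2B^3B_v$. Wherever $dB\ne0$ they give $4B^6=\beta_1\beta_2$. So $B$ and $V$ are constant.
\end{itemize}

Now let $R\not\equiv0$, so that $I_0$ and $I_1$ are independent. We show that $R$ is an algebraic function of them by a dimension count, compare \cite{ma25}. Take an even polynomial integral of (\ref{dual}) of degree at most $2n$, and multiply its homogeneous components by powers of $ab/B$ to reach degree $2n$. The bracket of the result with $ab/B$ is homogeneous and vanishes on $\D$, hence everywhere. So the result is a Killing tensor of rank $2n$.

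On a connected pseudo-Riemannian surface such tensors form a space of dimension at most $(n+1)(2n+1)$ \cite{th86}. The number of monomials $I_1^iI_0^jR^{2k}$ with $i+2j+5k\le n$ grows like $n^3$, so for large $n$ they are linearly dependent. These functions are Laurent polynomials in $a$ with analytic coefficients, and this ring has no zero divisors. We may therefore keep one irreducible factor of the relation. Summing up, we have

\begin{prop}\label{p2}
If a system of Chaplygin type separates neither in $u,v$ nor in $u\pm v$, then $B\not\equiv0$ and $R\not\equiv0$. Whenever $B\not\equiv0$ and $R\not\equiv0$, the dual system is superintegrable and
\begin{equation}\label{Psi}
\Psi(I_1,I_0,R)=0\qquad\mbox{on }\D
\end{equation}
for an irreducible polynomial $\Psi$ with constant real coefficients.
\end{prop}

Since $I_0$ and $I_1$ are independent, $\Psi$ involves $R$ and divides every other relation. In particular, $\partial\Psi/\partial R$ does not vanish identically on $\D$.

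\section{Separated variables and the Abel-Jacobi equations}

In this section $B\ne0$ and $R\not\equiv0$. The word ``generic'' refers to an open dense subset of the phase space.

\subsection{Four pairs of variables}

With a point $(u,v,p_u,p_v)$ of the original phase space we associate the polynomial
\begin{equation}\label{chi}
\chi(a)=a^4-p_ua^3+\tfrac12Ma^2+Bp_va-B^2 .
\end{equation}
Its roots $a_1,\dots,a_4$ are nonzero. With $b_i=B/a_i$ they give four points of $\D$, possibly complex. By Vi\`ete's formulae,
\begin{equation}\label{vieta}
p_u=a_1+a_2+a_3+a_4,\qquad p_v=b_1+b_2+b_3+b_4 .
\end{equation}
For $b=B/a$ we have $\chi(\pm a)/a^2=(a^2-b^2+M/2)\mp(p_ua-p_vb)$. Multiplying these two expressions and using (\ref{nf}), we obtain
\begin{equation}\label{key}
\begin{aligned}
\frac{\chi(a)\chi(-a)}{a^4}&=a^4+b^4+(M-p_u^2)a^2-(M+p_v^2)b^2+\frac{M^2}4+2B(p_up_v-B)\\
&=I_0-H_1I_1+H_2 .
\end{aligned}
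\end{equation}

The roots are generically simple. To see this, multiply the momenta by $\kappa\to\infty$, so that $M=\kappa^2Q+O(1)$. If $Q\ne0$, two roots are large, $a_i/\kappa\to\alpha$, and two are small, $b_i/\kappa\to\beta$, where
\begin{equation}\label{lim}
\alpha^2-p_u\alpha+Q/2=0,\qquad \beta^2-p_v\beta-Q/2=0 .
\end{equation}
Neither $p_u^2-2Q$ nor $p_v^2+2Q$ vanishes identically, because $\lambda_1+\lambda_2\neq0$. So generically even the squares $a_i^2$ are distinct.

Moreover, for fixed $u,v$ no root is independent of the momenta, since the part of $\chi(a)$ linear in momenta is nonzero. Hence a nonzero Laurent polynomial in $a$, such as $R$ or $\partial\Psi/\partial R$, is generically nonzero at $a=a_i$.

Let $\xi_i,\zeta_i,R_i$ be the values of $I_1,I_0,R$ at $(u,v,a_i,b_i)$. By (\ref{key}),
\begin{equation}\label{line}
\zeta_i=H_1\xi_i-H_2,\qquad i=1,\dots,4 .
\end{equation}
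By (\ref{vieta}), the form $\Omega$ is the sum of the four forms $da_i\wedge du+db_i\wedge dv$. The identity (\ref{area}) is rational in $a$, so it holds for complex $a$ too. Therefore
\begin{equation}\label{Om}
\Omega=\sum_{i=1}^4\frac{d\zeta_i\wedge d\xi_i}{R_i}=\sum_{i=1}^4\frac{\theta(\xi_i)\wedge d\xi_i}{R_i},\qquad
\theta(\xi)=\xi\,dH_1-dH_2 .
\end{equation}
Near a generic point $R_i=R(\xi_i,\zeta_i)$, where $R(\xi,\zeta)$ is a branch of the algebraic function (\ref{Psi}). We define the momenta by the Abelian integrals
\begin{equation}\label{eta}
\eta_i=\int^{\zeta_i}\frac{d\zeta}{R(\xi_i,\zeta)} .
\end{equation}
Then $d\eta_i\wedge d\xi_i=d\zeta_i\wedge d\xi_i/R_i$, and $\zeta_i$ is a function of the single pair $(\xi_i,\eta_i)$.

Finally, contraction of (\ref{Om}) with the Hamiltonian vector field of $H_1$ gives $dH_1=\sum\theta(\xi_i)\dot\xi_i/R_i$. As $dH_1$ and $dH_2$ are generically independent, this means $\sum\dot\xi_i/R_i=0$ and $\sum\xi_i\dot\xi_i/R_i=1$. We have proved our main result.

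\begin{prop}\label{p3}
Every system of Chaplygin type either separates in the coordinates $u,v$ or $u\pm v$, or has the following properties near a generic point. The variables $(\xi_i,\eta_i)$ defined by the roots of (\ref{chi}) satisfy
\[\Omega=\sum_{i=1}^4d\eta_i\wedge d\xi_i,\qquad \zeta_i(\xi_i,\eta_i)-H_1\xi_i+H_2=0 .\]
The four points $(\xi_i,R_i)$ lie on the algebraic curve
\begin{equation}\label{curve}
\mathcal C:\qquad \Psi(\xi,\,H_1\xi-H_2,\,R)=0,
\end{equation}
and the equations of motion reduce to the quadratures
\begin{equation}\label{AJ}
\sum_{i=1}^4\int^{\xi_i}\frac{d\xi}{R}=\beta_1,\qquad \sum_{i=1}^4\int^{\xi_i}\frac{\xi\,d\xi}{R}=t+\beta_2 .
\end{equation}
\end{prop}

\begin{rem}
As in \cite{ms05}, there are more pairs than degrees of freedom, so the pairs are not independent. For fixed values of $H_1,H_2$ the $a_i^2$ are the zeros of the last expression in (\ref{key}). Thus the $\xi_i$ are known functions of $u,v$, and the two equations (\ref{AJ}) determine $u(t)$ and $v(t)$. Since $\chi$ is real, the $\xi_i$ are real or complex conjugate in pairs.
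\end{rem}

\subsection{Reduction to two pairs}

We now make three more assumptions:
\begin{itemize}
\item[(i)] $\lambda_1\not\equiv\lambda_2$, which is automatic for a non-flat metric;
\item[(ii)] $R^2=\Psi_0(I_1,I_0)$ for a square-free polynomial $\Psi_0$;
\item[(iii)] $F(\xi)=\Psi_0(\xi,H_1\xi-H_2)$ has degree five in $\xi$.
\end{itemize}
A generic line meets the curve $\Psi_0=0$ transversally. So $F$ generically has simple roots, and $R^2=F(\xi)$ is a curve of genus two. We reduce the four points to two by Abel's construction, whose use for canonical transformations is familiar from \cite{ts17}.

First we check that the $\xi_i$ are generically distinct. We have
\[\xi_i-\xi_j=(a_i^2-a_j^2)\Bigl(\lambda_1-\frac{\lambda_2B^2}{a_i^2a_j^2}\Bigr).\]
For large $\kappa$ this is nonzero if both roots are large or both are small. For one large and one small root, equality would give $\lambda_1\alpha^2=\lambda_2\beta^2$ in the limit. But (\ref{lim}) implies
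\[\alpha^4=\lambda_1\alpha^2T-Q^2/4,\qquad \beta^4=\lambda_2\beta^2T-Q^2/4 .\]
Then $\alpha^4=\beta^4\ne0$ and $\lambda_1^2=\lambda_2^2$, which contradicts (i) and $\lambda_1+\lambda_2>0$.

Let $r(\xi)$ be the polynomial of degree at most three with $r(\xi_i)=R_i$. Then
\begin{equation}\label{Pi}
\Pi(\xi)=r(\xi)^2-F(\xi)=N(\xi)\prod_{i=1}^4(\xi-\xi_i),\qquad \deg N\le2 .
\end{equation}
The coefficients of $r$ and $N$ are symmetric in the $a_i$, so they are real and rational in momenta. Near a generic point the degree of $r$ and the multiplicities of the roots of $\Pi$ are constant, and at each root $r$ vanishes either identically or nowhere.

Let $\delta$ denote the differential on the phase space at fixed $\xi$. Since $\delta F$ is a multiple of $\theta(\xi)$, we have
\[
\Theta(\xi)=\frac{\theta(\xi)\wedge\delta\Pi}{r\,\Pi}=\frac{2\,\theta(\xi)\wedge\delta r}{\Pi}.
\]
Here $\deg\Pi=6$ if $\deg r=3$, and $\deg\Pi=5$ otherwise. In both cases $\Theta=O(\xi^{-2})$ at infinity, so its residues at the roots of $\Pi$ add up to zero.

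At a root $e$ of multiplicity $k$ with $r(e)\ne0$ the residue is $-k\,\theta(e)\wedge de/r(e)$. If $r(e)=0$, then $F(e)=0$ and $e$ is a simple root of $\Pi$. Differentiating $r(e)=F(e)=0$, we see that $de$ and $\delta r(e)$ are multiples of $\theta(e)$, so this residue vanishes. Comparison with (\ref{Om}) now yields
\[
\Omega=\sum_j\frac{\theta(q_j)\wedge dq_j}{\rho_j},\qquad \rho_j=-r(q_j),\qquad \rho_j^2=F(q_j),
\]
where the sum runs over the roots $q_j$ of $N$ with $r(q_j)\ne0$, counted with multiplicity. Each term has rank at most two and $\Omega$ has rank four. So there are exactly two such roots, and they are distinct. We define $p_j$ by (\ref{eta}) with $(q_j,\,H_1q_j-H_2,\,\rho_j)$ in place of $(\xi_i,\zeta_i,R_i)$ and repeat the last step of Section 3.1.

\begin{prop}\label{p4}
Under the assumptions (i)--(iii), the roots $q_1,q_2$ of the real quadratic polynomial $N$ and the momenta $p_1,p_2$ are canonical variables of separation near a generic point:
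\[\Omega=dp_1\wedge dq_1+dp_2\wedge dq_2,\qquad \zeta_j(q_j,p_j)-H_1q_j+H_2=0 .\]
The motion is linear on the Jacobian of the genus two curve $\rho^2=F(q)$:
\[
\frac{dq_1}{\rho_1}+\frac{dq_2}{\rho_2}=0,\qquad \frac{q_1dq_1}{\rho_1}+\frac{q_2dq_2}{\rho_2}=dt .
\]
\end{prop}

\begin{rem}
The Poisson bivector $P'=\sum q_j\,\partial_{q_j}\wedge\partial_{p_j}$ is compatible with the canonical one. It is real, being symmetric in the two points $(q_j,\rho_j)$. If the pair $(q_k,p_k)$ is fixed, its separation relation gives $dH_2=q_kdH_1$ along the other pair. Hence $H_1$ and $H_2$ are in involution for $P'$ as well. So the bi-Hamiltonian structure is obtained here without an ansatz.
\end{rem}

\section{Examples}

\subsection{The generalized Chaplygin system}

On the leaf $|x|=1$, $\langle x,J\rangle=0$ of $e^*(3)$ consider
\begin{equation}\label{chap}
H_1=J_1^2+J_2^2+2J_3^2+c_1x_1+c_3x_2+c_2(x_1^2-x_2^2)+\frac{c_4}{x_3^2},
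\end{equation}
with $c_1,c_2,c_3$ not all zero. The system of \cite{ts10} has $c_1=c_3=0$. Put
\[4V_1=c_1\cos u+c_3\sin u,\qquad 4V_2=c_2\cos2u,\qquad B=V_1'+vV_2' .\]
In (\ref{dual}) we have $\dot a=-V_1-4vV_2$ and $\dot b=V_2'$, so the dual system has the integrals
\begin{gather*}
X=a^2-v^2b^2+2vV_1+4v^2V_2,\qquad Y=b^2-2V_2,\\
S=\tfrac14\{X,Y\}=aV_2'+bV_1+vb(4V_2-b^2).
\end{gather*}
They satisfy
\[
S^2=X\Bigl(\frac{c_2^2}4-Y^2\Bigr)+\frac{c_1^2+c_3^2}{16}\,Y+\frac{c_2(c_1^2-c_3^2)}{32}.
\]
Both sides are integrals, so it is enough to compare them at $v=0$, where $ab=V_1'$.

Take $I_1=X/2$ and $I_0=X(X-Y)+c_4Y/4$. In (\ref{IIg}) this gives $\lambda_1=1/2$, $\lambda_2=-v^2/2$, $\mu_1=1$, $\mu_2^2=v^2(v^2+1)$ and
\[U_1=4vV_1+(8v^2+2)V_2,\qquad U_2=\tfrac14c_4-(4v^3+2v)V_1-(8v^4+6v^2)V_2 .\]
For $v=(h-h^{-1})/2$, $0<h<1$, we have $\mu_2=(1-h^4)/(4h^2)$, and (\ref{nfg}) becomes
\[
H_1=(1-h^2)p_h^2+(1+h^{-2})p_u^2+4hV_1+4h^2V_2+\frac{c_4}{1-h^2}.
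\]
This is (\ref{chap}) with $x_1+\ii x_2=h\ee^{\ii u}$.

Put $z=8I_1$, $L=z-c_4$ and $G=z^2-16I_0$. Then $R=-LS/2$ and $4LY=G$, whence
\begin{equation}\label{quint}
256R^2=z(4c_2^2L^2-G^2)+(c_1^2+c_3^2)LG+2c_2(c_1^2-c_3^2)L^2 .
\end{equation}
As a polynomial in $G$, the right side has leading coefficient $-z$ and nonzero discriminant, so it is square-free. On $\mathcal C$ we have $G=z^2-2H_1z+K$ with $K=16H_2$, and Proposition \ref{p4} applies. The quintic (\ref{quint}) is the one known from the Lax matrix \cite{ts02,rn26}.

For $c_1=c_3=0$, substitution in (\ref{nfg}) gives the integral used in \cite{ts10},
\[K=\Bigl(J_1^2+J_2^2+\frac{c_4}{x_3^2}\Bigr)^2+2c_2x_3^2(J_1^2-J_2^2)+c_2^2x_3^4 .\]
The curve (\ref{quint}) is then $(16R)^2=-zG_+G_-$ with $G_\pm=G\pm2c_2L$. It is the genus two curve associated with the complex variables of \cite{ts10}. The real variables of \cite{ts10} lie on
\[\bigl(8q(c_2-q)p^2-(c_2-2q)-H_1\bigr)^2-K=2c_4(c_2-2q).\]
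Denote the expression being squared by $-z$ and put $y=16c_4^2\,q(c_2-q)p$. For $c_4\ne0$ this second curve becomes
\begin{equation}\label{sext}
y^2=-c_4(z^2-K+2c_2c_4)(z^2-K-2c_2c_4)(z^2-2c_4z+2c_4H_1-K).
\end{equation}

Write $[f,g]=f'g-fg'$. Richelot's theorem \cite{bm88} says that if $g_1,g_2,g_3$ are linearly independent polynomials of degree at most two and $y^2=g_1g_2g_3$ has genus two, then its Jacobian is $(2,2)$-isogenous over $\mathbb C$ to that of $y^2=[g_1,g_2][g_1,g_3][g_2,g_3]$. For $c_2c_4\ne0$ the polynomials $z,G_+,G_-$ are independent, and
\[
[z,G_\pm]=-(z^2-K\pm2c_2c_4),\qquad [G_+,G_-]=-4c_2(z^2-2c_4z+2c_4H_1-K).
\]
Up to constants, these are the factors of (\ref{sext}).

\begin{prop}
For $c_2c_4\ne0$ and generic values of the integrals, the Jacobians of the two separation curves of the generalized Chaplygin system are Richelot isogenous.
\end{prop}

\begin{rem}
The opposite was expected in \cite{ts10}. The same formulae give the relation between the quintic and the sextic asked for in \cite[Section 5]{rn26}. An isogeny of this kind is known for the Kowalevski top \cite{ma01}.
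\end{rem}

\subsection{Two families with five and seven parameters}

Proposition \ref{p1} also turns superintegrable systems into integrable ones. Let $u=s_1+s_2$ and $v=s_1-s_2$, so that $\pi_{1,2}=a\pm b$ are conjugate to $s_{1,2}$. For functions $f_j(s_j)$ put $h_j=\pi_j^2+f_j$ and $4B=f_2-f_1$. The dual flow is generated by $(h_1-h_2)/4$, and on $\D$ it has the integral
\[I_1=h_1=h_2=a^2+b^2+\tfrac12(f_1+f_2).\]
Suppose that functions $Z_j(s_j,\pi_j)$ satisfy $\{Z_j,h_j\}=\nu(h_j)Z_j$ with the same $\nu$. Then $Z=Z_1Z_2$ is another integral, and $\{Z,I_1\}=\nu Z$. This ladder construction is standard for superintegrable systems \cite{mq10,mq12}, and the factorized form used below is modelled on the dressing chain \cite{vs93}. Any quartic integral (\ref{IIg}) obtained in this way gives the integrable Hamiltonian
\begin{equation}\label{new}
H_1=\frac{\mu_1\mu_2(\mu_1p_u^2+\mu_2p_v^2)+\mu_2U_1+\mu_1U_2}{\mu_1+\mu_2}
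\end{equation}
on the domain where $\mu_{1,2}^2>0$ and $B\ne0$.

\medskip\noindent\textit{The first family.}
Take real constants $c,e_1,\dots,e_5$ with $\sum e_k=0$. Put $\varphi_k=\sqrt{f_1-e_k}$ for $k\le3$ and $\varphi_k=\sqrt{f_2-e_k}$ for $k=4,5$. We define $f_1,f_2$ by inverting the monotone functions
\[s_1=\varphi_1+\varphi_2+\varphi_3,\qquad s_2=\varphi_4+\varphi_5 .\]
For each $k$ and the corresponding $j$ we have $\{\pi_j+\ii\varphi_k,h_j\}=2\ii\varphi_k'\,(\pi_j+\ii\varphi_k)$, where the prime is $d/ds_j$. Hence
\[Z=\prod_{k\le3}(\pi_1+\ii\varphi_k)\prod_{k\ge4}(\pi_2+\ii\varphi_k)\]
is an integral with $\nu=2\ii$ and $|Z|^2=\prod(I_1-e_k)$. Let $\sigma_2,\sigma_3$ be the elementary symmetric functions of $\varphi_1,\varphi_2,\varphi_3$, and take
\[
I_0={\rm Im}\,Z+cI_1^2=s_2\pi_2(\pi_1^3-\sigma_2\pi_1)+(s_1\pi_1^2-\sigma_3)(\pi_2^2-\varphi_4\varphi_5)+cI_1^2 .
\]
Substituting $\pi_{1,2}=a\pm b$ and $ab=B$, we find
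\begin{equation}\label{fam1}
\begin{gathered}
\mu_1=\sqrt{c+u},\qquad \mu_2=\sqrt{c+v},\\
U_{1,2}=c(f_1+f_2)-s_1\varphi_4\varphi_5-\sigma_3\pm s_2(2B-\sigma_2).
\end{gathered}
\end{equation}
Since $R=-2\,{\rm Re}\,Z$, we have $R^2=4\prod(I_1-e_k)-4(I_0-cI_1^2)^2$, so that
\begin{equation}\label{F1}
F(\xi)=4\prod_{k=1}^5(\xi-e_k)-4(c\xi^2-H_1\xi+H_2)^2 .
\end{equation}

\medskip\noindent\textit{The second family.}
Take $m_1,\dots,m_6>0$ with product $m$, and $c^2\ne1$. Put $\varphi_k=\sqrt{m_k^2-f_1}$ for $k\le4$ and $\varphi_k=\sqrt{m_k^2-f_2}$ for $k=5,6$, and define $f_1,f_2>0$ by
\[
\ee^{s_1}=\prod_{k\le4}\frac{m_k+\varphi_k}{\sqrt{f_1}},\qquad \ee^{s_2}=\prod_{k\ge5}\frac{m_k+\varphi_k}{\sqrt{f_2}} .
\]
With $w^2=h_j$, the functions $\ell_k(w)=(m_k\pi_j+w\varphi_k)/\sqrt{f_j}$ satisfy
\[
\frac{\{\ell_k,h_j\}}{\ell_k}=-\frac{w\,m_kf_j'}{f_j\varphi_k}=2w\,\frac{d}{ds_j}\ln\frac{m_k+\varphi_k}{\sqrt{f_j}},\qquad
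\ell_k(w)\ell_k(-w)=w^2-m_k^2 .
\]
So $Z_\pm=\prod\ell_k(\pm w)$ are integrals with $\nu=\pm2w$. The sum $Z_++Z_-$ is a polynomial in $\pi_1,\pi_2$ and $w^2=I_1$. Its term free of $w$ is
\[\frac{2m\,\pi_1^4\pi_2^2}{f_1^2f_2}=\frac{2m(I_1-f_1)^2(I_1-f_2)}{f_1^2f_2},\]
which equals $-2m$ modulo $I_1$. Therefore
\begin{equation}\label{fam2}
I_0=\frac{Z_++Z_-+2m}{2I_1}+cI_1^2
\end{equation}
is an even polynomial integral of degree four. Its expansion (\ref{IIg}) defines $U_1,U_2$ and gives $\mu_1^2=c+\cosh u$, $\mu_2^2=c+\cosh v$. Here $R^2=(Z_+-Z_-)^2/I_1$ and $Z_+Z_-=\prod(I_1-m_k^2)$. So $R^2$ is again a polynomial in $I_1,I_0$, and
\begin{equation}\label{F2}
F(\xi)=\frac4\xi\Bigl((c\xi^3-H_1\xi^2+H_2\xi+m)^2-\prod_{k=1}^6(\xi-m_k^2)\Bigr).
\end{equation}

In both families $R^2$ is quadratic in $I_0$, with coprime coefficients and nonzero discriminant, so (ii) holds. The polynomials (\ref{F1}) and (\ref{F2}) have degree five. Condition (i) holds since $1/\mu_1\not\equiv1/\mu_2$. Propositions \ref{p1} and \ref{p4} and Remark \ref{irr} now give

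\begin{prop}
The Hamiltonians (\ref{new}) defined by (\ref{fam1}) and by (\ref{fam2}) have the quartic integral (\ref{nfg}), which is not a polynomial in $H_1$ and an even quadratic integral. They have two pairs of canonical variables of separation on the genus two curves $\rho^2=F(q)$, with $F$ given by (\ref{F1}) and (\ref{F2}) respectively.
\end{prop}

We have not met these Hamiltonians in the literature. Most known systems with a quartic integral come from an ansatz in which $B$ is a product of a function of $u$ and a function of $v$ \cite{ye06,gl13}, that is, from a flat dual metric. In the first family this already fails at $e_k=0$, where $B=s_2^2/16-s_1^2/36$.

\section{Conclusion}

Separability on an algebraic curve is not a special feature of the generalized Chaplygin system. Every natural system with an integral (\ref{type}) either separates in point coordinates or is reduced to Abelian quadratures by the four roots of the polynomial (\ref{chi}). Its curve is a plane section of the algebraic relation between the integrals of the dual superintegrable system.

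The results are local and hold at generic points, and the variables may form complex conjugate pairs. The reduction to two pairs is proved only under the conditions (i)--(iii). We used reversibility essentially in (\ref{key}), so systems with gyroscopic terms are not covered, and it would be interesting to find a dual system for them.

\end{document}
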